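\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\f}{\mathfrak f}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Complete Algebra of Non-Local Charges in Supersymmetric Sigma Models on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classical algebra of non-local charges in the two-dimensional supersymmetric sigma model on any compact, simply connected, irreducible symmetric space. With a smooth cut-off the charges obey the Yangian Poisson algebra exactly. For the $O(N)$ model this proves, to all orders, the cubic algebra that Saltini and Zadra found at low orders. We then show that the algebra is complete. The charges are algebraically independent, and every conserved, reparametrization invariant combination of ordered integrals of local densities is a polynomial in them and, for Hermitian targets, in two $R$-charges.
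\end{abstract}

\section{Introduction}

Sigma models on symmetric spaces carry an infinite tower of non-local charges [1,2], which survives the coupling to fermions [3,4]. The brackets of these charges are ambiguous because of a Schwinger term [1,5,6]. Once an order of limits is chosen, the first two charges satisfy the relations of a Yangian [7]. This was shown for the chiral model [8], for bosonic symmetric space models [9] and recently for their auxiliary field deformations [10]. The supersymmetric chiral model is studied in refs.~[11,12]. For the bosonic $O(N)$ model, ref.~[13] introduced {\it improved} charges with a cubic algebra, computed at low orders and extended by an argument based on the Jacobi identity. Saltini and Zadra [14] found the same algebra for the first few supersymmetric charges, as had been conjectured [13,15].

Here we answer two questions, for every compact, simply connected, irreducible symmetric target. The first is whether the supersymmetric algebra holds at all orders. Theorem 1 shows that it does. Its cut-off is borrowed from dimensionally reduced gravity and supergravity, where Korotkin, Nicolai and Samtleben [16,17] showed that a dilaton-dependent spectral parameter removes the ambiguity. We replace the dilaton by a test function. The second question is whether the known tower contains {\it all} the non-local charges. To our knowledge this has been open even for the bosonic models. Theorem 2, our main result, settles it for conformally invariant charges built from ordered integrals. The proof uses Chen's iterated integrals [18] and a theorem of Garland and Lepowsky [19,20]. It is close in spirit to the prolongation method of Wahlquist and Estabrook [21].

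Sect.~2 recalls the $O(N)$ results. Sect.~3 sets up the general model and its charges. Their algebra is derived in Sect.~4 and their completeness in Sect.~5. Sect.~6 contains final remarks, and an appendix gives examples.

\section{The $O(N)$ model -- a review}

The fields are a unit vector $\phi_i$ and Majorana fermions $\psi_i$ orthogonal to it. The Noether current is $J_\mu=j_\mu+b_\mu$, where $(j_\mu)_{ij}=\phi_i\partial_\mu\phi_j-\phi_j\partial_\mu\phi_i$ and $(b_\mu)_{ij}=-i\bar\psi_i\gamma_\mu\psi_j$. With $\partial^{-1}A(x)=\frac12\int dx'\,{\rm sgn}(x-x')A(x')$, the first two charges are
\[
Q^{(0)}=\int J_0 ,\qquad Q^{(1)}=\int\left(j_1+2b_1+2J_0\,\partial^{-1}J_0\right). \tag{1}
\]
Put $(A\circ B)_{ij,kl}=A_{ik}B_{jl}-A_{il}B_{jk}+A_{jl}B_{ik}-A_{jk}B_{il}$. In refs.~[13,14] the improved charges are defined recursively, by taking $I\circ Q^{(n+1)}$ to be the linear part of $\{Q^{(1)},Q^{(n)}\}$. The algebra proposed there is
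\[
\{Q^{(m)}_{ij},Q^{(n)}_{kl}\}=\Big(I\circ Q^{(m+n)}-\sum_{a=0}^{m-1}\sum_{b=0}^{n-1}Q^{(a)}Q^{(b)}\circ Q^{(m+n-a-b-2)}\Big)_{ij,kl}. \tag{2}
\]
In terms of $q(\lambda)=\sum_{n\ge0}\lambda^{n+1}Q^{(n)}$ it reads
\[
\{q_{ij}(\lambda),q_{kl}(\mu)\}=\frac{\big((I-q(\lambda)q(\mu))\circ(q(\lambda)-q(\mu))\big)_{ij,kl}}{\mu^{-1}-\lambda^{-1}} . \tag{3}
\]
Ref.~[14] leaves open how $q(\lambda)$ is related to the monodromy matrix. It also leaves open whether every $Q^{(n)}$ can be written without the intertwiner field $\phi_i\phi_j$. This field multiplies the Schwinger term in $\{J_0,j_1\}$ and does not vanish at infinity, so any all-order statement must come with a rule for the boundary terms.

\section{Supersymmetric model on a symmetric space}

\subsection{Currents and equations of motion}

Let $M=G/H$ be a compact, simply connected, irreducible symmetric space. Let $\g$ be its isometry algebra and $\la\,,\ra$ a negative multiple of the Killing form. Either $\g$ is simple, or $M$ is a group and $\g=\s\oplus\s$ with $\s$ simple [22]. Each $p\in M$ defines an orthogonal splitting $\g=\h_p\oplus\m_p$, where $\h_p$ fixes $p$. We identify $X\in\m_p$ with the velocity of the geodesic $e^{-\tau X}p$.

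The fields are $\phi(x)\in M$, its momentum $j_0(x)\in\m_\phi$ and two odd fields $\psi_s(x)\in\m_\phi$, $s=\pm1$. Factors of $i$ are absorbed in $\psi_s$. We write $j_1\in\m_\phi$ for $\partial_x\phi$. All fields are smooth, and $j_0,j_1,\psi_\pm$ have compact support. The derivative $D_\mu=\partial_\mu+{\rm ad}\,j_\mu$ preserves the splitting at $\phi$, and on $\m_\phi$ it is the Levi-Civita derivative. Define
\[
b_s=\tfrac12[\psi_s,\psi_s]\in\h_\phi,\qquad b_0=b_++b_-,\qquad b_1=b_+-b_-,\qquad J_\mu=j_\mu+b_\mu .
\]

Let $X[\xi]=\int\la\xi,X\ra$, and let $\xi_\h,\xi_\m$ be the parts of $\xi$ in $\h_\phi,\m_\phi$. The Dirac brackets say that $J_0$ generates local rotations and that the fermions are canonical. For even $\xi$ and odd $\eta$,
\[
\begin{gathered}
\{\phi,J_0[\xi]\}=-\xi\cdot\phi,\qquad \{X,J_0[\xi]\}=-[\xi,X]\quad(X=J_0,\psi_\pm),\\
\{\psi_s,\psi_{s'}[\eta]\}=-\delta_{ss'}\eta_\m,\qquad \{\phi,\phi\}=\{\phi,\psi_s\}=0 .
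\end{gathered}\tag{4}
\]
It follows that $\{j_1,J_0[\xi]\}=-[\xi,j_1]+(\xi')_\m$ and $\{\psi_s,b_s[\xi]\}=-[\xi_\h,\psi_s]$. For even $\xi,\eta$ the current algebra is therefore
\[
\begin{aligned}
\{J_0[\xi],X[\eta]\}&=-\int\la X,[\xi,\eta]\ra\qquad(X=J_0,b_\pm),\\
\{J_0[\xi],j_1[\eta]\}&=-\int\big(\la j_1,[\xi,\eta]\ra+\la\xi',\eta_\m\ra\big),\\
\{b_s[\xi],b_{s'}[\eta]\}&=-\delta_{ss'}\int\la b_s,[\xi_\h,\eta_\h]\ra ,
\end{aligned}\tag{5}
\]
with $\{j_1,j_1\}=\{j_1,b_s\}=0$. Its bosonic part is that of ref.~[23]. For $M=S^{N-1}$ and $\la X,Y\ra=-\frac12{\rm tr}\,XY$ it is the algebra used in ref.~[14].

The Hamiltonian, with the usual curvature interaction, is
\[
\mathcal H=\int\Big(\tfrac12\la j_0,j_0\ra+\tfrac12\la j_1,j_1\ra+\sum_s\tfrac s2\la\psi_s,\psi_s'\ra+\la b_+,b_-\ra\Big).
\]
Put $j_\pm=j_0\pm j_1$ and $D_\pm=D_0\pm D_1$. From (4) we get $\partial_0\phi=j_0$, $\partial_0J_0=\partial_1J_1$ and $D_{-s}\psi_s=-[b_{-s},\psi_s]$. We also have the identity $\partial_0j_1-\partial_1j_0+2[j_0,j_1]=0$. Together these give
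\[
\begin{gathered}
D_{-s}b_s=-[b_{-s},b_s],\qquad D_{-s}j_s=-[b_{-s},j_s]-[b_s,j_{-s}],\\
[D_+,D_-]=-{\rm ad}[j_+,j_-].
\end{gathered}\tag{6}
\]

\subsection{The charges}

Let $\rho(x)$ be a smooth bounded real function and $u=1/\lambda$ a large spectral parameter. Put $y=u\sqrt{1-4\rho^2/u^2}$ and
\[
\begin{gathered}
L=\alpha j_0+\beta j_1+\gamma_+b_++\gamma_-b_- ,\\
\alpha=\frac1y,\qquad \beta=\frac{u\alpha-1}2,\qquad \gamma_s=\frac1{u-2s\rho}.
\end{gathered}\tag{7}
\]
Let $V(x)\in G$ solve $V'=2LV$ with $V(-\infty)=1$, and set $T_\rho(u)=V(+\infty)$. For $\rho\equiv1$ we drop the subscript and define $P^{(n)}\in\g$ by
\[
T(u)=\exp\Big(2\sum_{n\ge0}\lambda^{n+1}P^{(n)}\Big). \tag{8}
\]
In particular
\[
P^{(0)}=\int J_0,\qquad P^{(1)}=\int(j_1+2b_1)+\int_{x_1>x_2}[J_0(x_1),J_0(x_2)] ,
\]
in agreement with (1).

For $\rho\equiv1$, (7) is the known Lax operator [3,4]. To check this in our conventions, let $\omega=(u+2)/y$, so that $\omega^s=1+2\beta+2s\alpha$ and $\omega^{2s}=1+4s\gamma_s$. Consider
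\[
\mathcal D_s=D_s+b_s-\omega^sj_s-\omega^{2s}b_s .
\]
The coefficient of each power of $\omega$ in $[\mathcal D_+,\mathcal D_-]$ vanishes by (6), and $\frac12(\mathcal D_+-\mathcal D_-)=\partial_x-2L$. The connection has compact support, so $T(u)$ is conserved.

The charges are also invariant under the superconformal generators $S_s[\epsilon]=\int\la\zeta,J_0+sj_1\ra$, where $\zeta=\epsilon(x)\psi_s$ and $\epsilon$ is an odd test function. Indeed, the differential of a function of $T(u)$ is that of $L[\xi]$ with $\xi'=2[L,\xi]$, as shown in (11) below. Using (4), (5) and one partial integration,
\[
\begin{gathered}
\{S_s[\epsilon],L[\xi]\}=\int\la\zeta,[W,\xi]\ra,\\
W=(\omega^s-1)L+2\beta j_1+\sum_{s'}(\gamma_{s'}-\alpha)b_{s'}-(\gamma_s-\alpha)j_s .
\end{gathered}
\]
The coefficients of $j_0$, $j_1$ and $b_{-s}$ in $W$ are $\omega^s\alpha-\gamma_s$, $(\omega^s+1)\beta-s(\gamma_s-\alpha)$ and $\omega^s\gamma_{-s}-\alpha$. All three are zero. The $b_s$ term drops out because $[\psi_s,b_s]=0$ by the Jacobi identity. Hence $\{S_s[\epsilon],T(u)\}=0$.

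Hermitian targets have two further charges. The centre of $\h_p$ is then spanned by an element $z_p$ with $D_\mu z_\phi=0$. Put
\[
r_s=\la z_\phi,b_s\ra=\Omega(\psi_s,\psi_s),\qquad R_s=\int r_s . \tag{9}
\]
Here $\Omega$ is proportional to the K\"ahler form, which spans the parallel two-forms. By (6), $\partial_0r_s=s\,\partial_1r_s$. By (4), the $R_\pm$ commute with $J_0,j_1,b_\pm$ and with each other. Non-Hermitian targets have no parallel two-forms, and for them all terms involving $r_s$ or $R_s$ are to be omitted below.

\section{Algebra of the charges}

\subsection{General target}

For a function $F$ on $G$, define $\nabla_LF,\nabla_RF\in\g$ by
\[
\la\nabla_LF,X\ra=\frac d{d\tau}F(e^{\tau X}T)\Big|_{\tau=0},\qquad \la\nabla_RF,X\ra=\frac d{d\tau}F(Te^{\tau X})\Big|_{\tau=0}.
\]

\head{Theorem 1.} {\it Let $\rho$ have compact support. Then functions of $T_\rho(u)$ generate Hamiltonian vector fields tangent to the phase space, and}
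\[
\{F(T_\rho(u)),\tilde F(T_\rho(v))\}=\frac2{u-v}\Big(\la\nabla_LF,\nabla_L\tilde F\ra-\la\nabla_RF,\nabla_R\tilde F\ra\Big). \tag{10}
\]

The right-hand side is the Sklyanin bracket of the rational $r$-matrix. Expanded in $1/u$ and $1/v$, it defines a Poisson structure on the polynomials in the $P^{(n)}$. This Poisson algebra is what we call the classical Yangian of $\g$.

For any field configuration we can choose $\rho=1$ on the support of the currents, and then $T_\rho=T$ at that configuration. We {\it define} the bracket of the conserved charges as the bracket of these cut-off charges. By (10) the result does not depend on $\rho$. It obeys the Jacobi identity, since for each $\rho$ it is an ordinary Dirac bracket.

We prove (10) in three steps. A tilde marks quantities evaluated at $v$.

\head{Step 1: Differentials.} Since $\delta T_\rho=2T_\rho\int{\rm Ad}_{V(x)^{-1}}\delta L$, we have $\delta F=\int\la\xi,\delta L\ra$ with $\xi=2{\rm Ad}_{V(x)}\nabla_RF$. Thus
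\[
\xi'=2[L,\xi],\qquad \xi(-\infty)=2\nabla_RF,\qquad \xi(+\infty)=2\nabla_LF . \tag{11}
\]
Let $\eta$ be the analogous function for $\tilde F$. Write $L=\alpha J_0+\beta j_1+\sum_s(\gamma_s-\alpha)b_s$. The function $\beta$ vanishes where $\rho$ does. So $j_1$ is smeared with a function of compact support, and partial integrations in the Schwinger term leave no boundary terms. Near each end of the line the flow of $F$ is a rigid rotation, which preserves the phase space. The bracket (10) equals $\{L[\xi],\tilde L[\eta]\}$, computed with $\xi$ and $\eta$ held fixed.

\head{Step 2: Contraction.} By (5) this bracket is $-\int\mathcal I$, where
\[
\begin{aligned}
\mathcal I={}&\la\alpha\tilde\alpha j_0+(\alpha\tilde\beta+\beta\tilde\alpha)j_1,[\xi,\eta]\ra
+\tilde\beta\la(\alpha\xi)',\eta_\m\ra-\beta\la\xi_\m,(\tilde\alpha\eta)'\ra\\
&+\sum_s\la b_s,\ \gamma_s\tilde\gamma_s[\xi_\h,\eta_\h]+(\alpha\tilde\gamma_s+\gamma_s\tilde\alpha-\alpha\tilde\alpha)[\xi_\m,\eta_\m]\ra .
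\end{aligned}
\]
We claim that $\mathcal I=\Phi'$, where $\Phi=A\la\xi_\h,\eta_\h\ra+B\la\xi_\m,\eta_\m\ra$ and
\[
\begin{gathered}
A=\frac1{2(v-u)},\qquad B=\frac{E}{2(v-u)y\tilde y},\\
E=u^2+v^2-uv-4\rho^2+(v-u)(y-\tilde y).
\end{gathered}
\]

\head{Step 3: Comparison.} Eliminate $\xi'$ and $\eta'$ by (11). In $\Phi'$ use the equivalent form $D_1\xi=[2\alpha j_0+u\alpha j_1+2\sum_s\gamma_sb_s,\ \xi]$. The coefficients are
\[
\begin{array}{l|l|l}
\text{term}&\text{in }\mathcal I&\text{in }\Phi'\\ \hline
\la j_0,[\xi_\h,\eta_\m]\ra&\alpha\tilde\alpha+2\alpha^2\tilde\beta&2B\alpha-2A\tilde\alpha\\
\la j_1,[\xi_\h,\eta_\m]\ra&u\alpha^2\tilde\beta+\beta\tilde\alpha&Bu\alpha-Av\tilde\alpha\\
\la b_s,[\xi_\h,\eta_\h]\ra&\gamma_s\tilde\gamma_s&2A(\gamma_s-\tilde\gamma_s)\\
\la b_s,[\xi_\m,\eta_\m]\ra&\alpha\tilde\gamma_s+\gamma_s\tilde\alpha-\alpha\tilde\alpha+2\alpha\tilde\beta\gamma_s+2\beta\tilde\alpha\tilde\gamma_s&2B(\gamma_s-\tilde\gamma_s)\\
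\la\xi_\m,\eta_\m\ra&\tilde\beta\alpha'-\beta\tilde\alpha'&B'
\end{array}
\]
The terms with $[\xi_\m,\eta_\h]$ follow by exchanging $(u,\xi)$ with $(v,\eta)$, under which $\mathcal I$ and $\Phi$ are both odd. The third row holds because $\gamma_s-\tilde\gamma_s=(v-u)\gamma_s\tilde\gamma_s$. After clearing denominators, the first, second and fourth rows become
\[
\begin{aligned}
(v-u)(v+y-\tilde y)&=E-y^2,\\
(v-u)\big(u(v-\tilde y)+y(u-y)\big)&=uE-vy^2,\\
\tilde ye+y\tilde e-e\tilde e+\tilde e(v-\tilde y)+e(u-y)&=E ,
\end{aligned}
\]
where $e=u-2s\rho$ and $\tilde e=v-2s\rho$. These follow from $y^2=u^2-4\rho^2$ by expanding.

For the last row put $\varrho=4\rho^2$, so that $\partial_\varrho\alpha=\alpha^3/2$. We have $2B=E_0\alpha\tilde\alpha/(v-u)+\tilde\alpha-\alpha$, where
\[
E_0=u^2+v^2-uv-\varrho=y^2+v(v-u)=\tilde y^2-u(v-u).
\]
Therefore
\[
2\partial_\varrho B=\tfrac12\alpha\tilde\alpha(v\alpha^2-u\tilde\alpha^2)+\tfrac12(\tilde\alpha^3-\alpha^3)=2\tilde\beta\,\partial_\varrho\alpha-2\beta\,\partial_\varrho\tilde\alpha .
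\]
This proves $\mathcal I=\Phi'$. Where $\rho=0$ we have $E=uv$ and $B=A$, so $\Phi=A\la\xi,\eta\ra$ at both ends of the line. Eq.~(10) now follows from (11). \hfill$\square$

\subsection{The cubic algebra}

\noindent{\bf Corollary.} {\it In the supersymmetric $O(N)$ model the improved charges are generated by the Cayley transform
\[
q(\lambda)=(T-I)(T+I)^{-1},\qquad T=T(1/\lambda), \tag{12}
\]
and they obey (2) for all $m$ and $n$.}

\medskip
To prove this, define $q$ by (12). It is antisymmetric, and its first two coefficients are (1). The variations $\delta T=XT$ and $\delta T=TX$ give $\delta q=\frac12(I-q)X(I+q)$ and $\delta q=\frac12(I+q)X(I-q)$ respectively. For an orthonormal basis $t_a$ of $so(N)$ and any matrices $C,\tilde C$,
\[
\sum_a(Ct_aC^t)_{ij}(\tilde Ct_a\tilde C^t)_{kl}=\tfrac12\big(C\tilde C^t\circ C\tilde C^t\big)_{ij,kl}.
\]
Put $K=I-q\tilde q$ and $\Delta=q-\tilde q$, so that $(I\mp q)(I\pm\tilde q)=K\mp\Delta$. Then (10) gives
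\[
\{q,\tilde q\}=\frac{(K-\Delta)\circ(K-\Delta)-(K+\Delta)\circ(K+\Delta)}{4(u-v)}=\frac{K\circ\Delta}{v-u},
\]
which is (3). The case $m=1$ of (2) is the recursion that defines the improved charges, so the coefficients of (12) are those charges. \hfill$\square$

\medskip
There is also a closed formula. Let $\chi=I+2\partial^{-1}(L\chi)$. Then $\chi'=2L\chi$ and $\chi(\pm\infty)=I\pm\int L\chi$. Since $\chi(+\infty)=T\chi(-\infty)$, we find $q=\int L\chi$, that is,
\[
q(\lambda)=\int\Big(L+L\,2\partial^{-1}L+L\,2\partial^{-1}(L\,2\partial^{-1}L)+\cdots\Big). \tag{13}
\]
So no improved charge contains the intertwiner.

\section{Completeness}

\subsection{Statement}

A {\it density} is a polynomial in $j_0,j_1,\psi_\pm$ and their $x$-derivatives, without constant term, whose coefficients are arbitrary smooth functions of $\phi$. We give weight $1$ to $j_\mu$ and $\partial_x$, and weight $\frac12$ to $\psi_\pm$. The time derivative $\partial_0$ acts through the equations of motion and raises the weight by one. A {\it chain} of length $n$ is an integral
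\[
\int_{x_1>\dots>x_n}w_1(x_1)\cdots w_n(x_n)
\]
of $n$ densities. A {\it functional of length $\le n$} is a finite real linear combination of chains of length at most $n$, constants included. Products of functionals are functionals, and so are all the expressions built with $\partial^{-1}$ in Sect.~2. No covariance under $G$ is assumed.

The end points $\phi(\pm\infty)=p_\pm$ do not move in time. We fix them arbitrarily and regard functionals as functions on the resulting sector. A functional is {\it invariant} if it is conserved and is unchanged by increasing reparametrizations of $x$, each field transforming according to its weight. Conformally invariant functionals have both properties. For chains of weight-one densities, which include the chains of refs.~[13,14], the second property is automatic.

\head{Theorem 2.} {\it In every sector, the invariant functionals are exactly the polynomials in the components of $P^{(0)},P^{(1)},\dots$ and, if $M$ is Hermitian, in $R_\pm$. These generators are algebraically independent. Give degree $k+1$ to $P^{(k)}$ and degree $1$ to $R_\pm$. Then the invariant functionals of length $\le n$ are the polynomials of degree $\le n$.}

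\medskip
With Theorem 1, this says that the Poisson algebra of all invariant functionals is the classical Yangian of $\g$, with two central generators added in the Hermitian case. In particular none of these functionals is fermionic.

The generators are invariant, because they are conserved and $L$ and $r_\pm$ have weight one. For the converse we attach a symbol to each functional. We show that conservation forces the symbol to respect the defining relations of $\lambda\g[\lambda]$, and that every such symbol comes from a polynomial in the generators.

\subsection{Algebraic preliminaries}

Let $\nu=2$ if $M$ is Hermitian and $\nu=0$ otherwise. Put $\kk=\g\oplus\mathbb R^\nu$, with $\mathbb R^\nu$ central, and collect the conserved currents into $\kappa_0=(J_0,r_+,r_-)$ and $\kappa_1=(J_1,r_+,-r_-)$. The graded Lie algebra
\[
\n=\lambda\g[\lambda]\oplus\lambda\mathbb R^\nu
\]
is generated by its degree-one part $\lambda\kk$. We need its relations.

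For a compact simple $\s$, let $\mathcal X(\s)$ be the kernel of the bracket $\Lambda^2\s\to\s$. The minimal relations of $\lambda\s[\lambda]$ are given by its second homology. By the Garland--Lepowsky theorem [19] (see also [20]), the complexified homology has one irreducible summand for each neighbour of the affine node in the extended Dynkin diagram. It lies in degree two, except for $su(2)$, where it is five-dimensional and lies in degree three. Two summands occur only for $su(n)$ with $n\ge3$, and they are inequivalent and complex conjugate. Hence:

\begin{itemize}
\item[(A)] If $\s\ne su(2)$, then $\mathcal X(\s)$ is an irreducible real $\s$-module and is a complete set of relations for $\lambda\s[\lambda]$.
\item[(B)] If $\s=su(2)$, then $\mathcal X(\s)=0$ and a complete set of relations is $[\lambda X,\lambda^2X]=0$, $X\in\s$.
\end{itemize}

Let $\f$ be the graded Lie algebra generated by $\kk$ in degree one, with the kernel of $\Lambda^2\kk\to\g$ as its only relations. Its degree-two part is a copy of $\g$. Write $X_{(1)}$ and $X_{(2)}$ for the copies of $X\in\g$ in degrees one and two, and put $\Theta(X)=[X_{(1)},X_{(2)}]$. By (A), $\n=\f$ unless $M$ is $S^2$ or $S^3$. In those two cases, by (B), $\n$ is the quotient of $\f$ by the relations $\Theta(X)=0$, with $X$ in a simple ideal of $\g$.

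\head{Lemma.} {\it Let $c$ be an antisymmetric bilinear form on $\g$. Suppose that its restrictions to the spaces $\m_p$ form a closed two-form on $M$. Then $c(X,Y)=\la a,[X,Y]\ra$ for some $a\in\g$.}

\medskip
Parallel transport along $e^{-\tau Z}p$ is ${\rm Ad}\,e^{-\tau Z}$. So the exterior derivative of the two-form, evaluated on $X,Y,Z\in\m_p$, is $-2$ times the value of $c$ on
\[
[X,Y]\wedge Z+[Y,Z]\wedge X+[Z,X]\wedge Y . \tag{14}
\]
As $p,X,Y,Z$ vary, these elements span a $G$-submodule of the kernel of $\Lambda^2\g\to\g$. It suffices to show that they span the whole kernel.

Suppose that $\g$ is simple. If $\g=su(2)$ the kernel is zero. Otherwise $\dim M\ge3$, and we can take independent $X,Y,Z\in\m_p$ with $[X,Y]\ne0$. Then (14) is a non-zero element of $\h_p\wedge\m_p\cong\h_p\otimes\m_p$, and (A) gives the claim.

Suppose that $\g=\s\oplus\s$. The kernel is $\mathcal X(\s)\oplus\mathcal X(\s)\oplus(\s\otimes\s)$, and its non-zero summands are irreducible and inequivalent. So we only need a non-zero projection on each of them. Evaluate (14) on $(X,-X)$, $(Y,-Y)$, $(Z,-Z)$. The first two projections are, up to sign, the expression (14) in $\s$. Such expressions span $\mathcal X(\s)$, because $H_2(\s)=0$. The third projection is $-\sum_{\rm cyc}([X,Y]\otimes Z+Z\otimes[X,Y])$. Its trace is $-6\la[X,Y],Z\ra$, which does not vanish identically. \hfill$\square$

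\subsection{Proof of Theorem 2}

\noindent{\bf Step 1: Symbols.} A {\it pulse} is a configuration with $\phi=p_-$ at both ends. Fix a configuration $\Gamma_0$ in the given sector. Let $\Gamma_0\Gamma_1\cdots\Gamma_n$ be obtained by placing pulses $\Gamma_1,\dots,\Gamma_n$ successively to its left, in disjoint intervals. Different pieces use different Grassmann generators. On such a configuration a chain is a sum over all ways of distributing its entries, in order, among the pieces [18]. For $\cQ$ of length $\le n$ define
\[
\sigma_n(\cQ)(\Gamma_1,\dots,\Gamma_n)=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,\cQ\Big(\Gamma_0\prod_{k\in S}\Gamma_k\Big). \tag{15}
\]
The alternating sum keeps only the terms in which every pulse receives an entry. It vanishes on chains shorter than $n$, and on a chain of length $n$ it equals $\prod_k\int_{\Gamma_k}w_k$. Thus $\sigma_n(\cQ)\in\mathcal V^{\otimes n}$, where $\mathcal V$ is the space of local functionals $\int w$ on pulses. We need two properties.

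\smallskip
(a) {\it If $\sigma_n(\cQ)=0$, then $\cQ$ has length $\le n-1$.}

\smallskip
Suppose first that $\int w$ vanishes on all pulses. Every finite jet occurs in some pulse, so the Euler--Lagrange expressions of $w$ vanish. The standard scaling homotopy [24], applied to $j_0,\psi_\pm$ and then to $x$, writes $w$ as a total derivative plus a term $\vartheta(j_1)$. Here $\vartheta$ is a one-form on $M$, and its Euler--Lagrange equations say $d\vartheta=0$. Since $M$ is simply connected, $w=\partial_xw_0$, where $w_0$ is a density plus a function of $\phi$.

Now if $\sigma_n(\cQ)=0$, the part of $\cQ$ of length $n$ is a sum of chains that each contain such an entry. Integrating that entry either merges $w_0$ with a neighbour or produces the constant $w_0(p_\pm)$. In both cases the chain becomes shorter.

\smallskip
(b) {\it Let $\cQ$ be invariant. Evaluate all but $m$ adjacent slots of $\sigma_n(\cQ)$ on fixed pulses. The result is the symbol $\sigma_m$ of an invariant functional on pulses, of length $\le m$.}

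\smallskip
The value of $\cQ$ on a concatenation is unchanged when any one piece is reparametrized. Its time derivative is a sum of contributions, one from each piece. Stretching one piece by a factor $\ell$ divides its contribution by $\ell$ and leaves the others unchanged. Hence each contribution vanishes separately, and $\cQ$ is an invariant functional of each piece when the others are held fixed.

Now put one free pulse in place of the $m$ slots, and take the alternating sum over the $n-m$ fixed pulses. The free pulse receives at most $m$ entries. The terms in which it receives exactly $m$ give the stated symbol. The coefficient of each Grassmann monomial of the fixed pieces is taken separately. Signs from odd entries are harmless, because the even and odd parts of an invariant functional are separately invariant.

\head{Step 2: Lengths one and two.} Let $c$ be an antisymmetric bilinear form on $\kk$, possibly zero. Suppose that
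\[
\cQ=\int_{x_1>x_2}c\big(\kappa_0(x_1),\kappa_0(x_2)\big)+\int w \tag{16}
\]
is invariant on pulses. We show that $\cQ$ is a linear combination of the components of $P^{(1)}$, $P^{(0)}$ and $R_\pm$, and that $c=\la a,[\,\cdot\,,\cdot\,]\ra$ for some $a\in\g$.

The first term of (16) is reparametrization invariant, and its time derivative is $2\int c(\kappa_0,\kappa_1)$. Invariance under stretching lets us keep only the weight-one part of $w$:
\[
w=\vartheta_0(j_0)+\vartheta_1(j_1)+\sum_se_s(\psi_s,\psi_s)+f(\psi_+,\psi_-).
\]
Here $\vartheta_0,\vartheta_1$ are one-forms on $M$, the $e_s$ are two-forms and $f$ is a bilinear form.

At $\psi_\pm=0$ the equations of motion are $D_0j_0=D_1j_1$ and $D_0j_1=D_1j_0$. They give
\[
\partial_0\cQ=\int\Big((\nabla_{j_0}\vartheta_0)(j_0)-(\nabla_{j_1}\vartheta_0)(j_1)+d\vartheta_1(j_0,j_1)+2c(j_0,j_1)\Big). \tag{17}
\]
The terms quadratic and linear in the arbitrary function $j_0$ must vanish pointwise. So $\vartheta_0$ is a Killing form, and the restriction of $c$ to the spaces $\m_p$ is the closed form $-\frac12d\vartheta_1$.

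By the Lemma we can subtract a component of $P^{(1)}$ so that $c$ vanishes on $\g\times\g$. Then $\vartheta_1$ is closed, hence exact, and its term does not contribute. Every Killing form is $\la a',\cdot\,\ra$ for some $a'\in\g$, so subtracting a component of $P^{(0)}$ removes $\vartheta_0$.

What remains of $w$ is bilinear in the fermions. What remains of $c$ is equivalent to the data $a_\pm\in\g$ and $a_0\in\mathbb R$ in
\[
2c(\kappa_0,\kappa_1)=\sum_s\la a_s,j_{-s}+2b_{-s}\ra\,r_s+a_0r_+r_- .
\]
To second order in the fermions we may use $D_0\psi_s=sD_1\psi_s$. After partial integration,
\[
\begin{aligned}
0=\int\Big(&\sum_s\big(\nabla_{j_{-s}}e_s+\la a_s,j_{-s}\ra\Omega\big)(\psi_s,\psi_s)\\
&+2f(D_1\psi_+,\psi_-)+(\nabla_{j_+}f)(\psi_+,\psi_-)\Big).
\end{aligned}
\]
The coefficient of $\psi_-$ in the mixed terms must vanish, and $D_1\psi_+$ is arbitrary at a point. Hence $f=0$. The other terms give $\nabla_Ze_s=-\la a_s,Z\ra\Omega$ for every tangent vector $Z$.

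In the Hermitian case, contract this equation with the parallel form $\Omega$. It shows that the Killing form $\la a_s,\cdot\,\ra$ is exact. It is then the differential of a harmonic function on the compact space $M$, so $a_s=0$. In all cases $e_s$ is therefore parallel, and $\int w$ is a combination of $R_\pm$. Finally, the quartic terms give $a_0\int r_+r_-=0$, so $a_0=0$. This proves the claim.

We apply it to an arbitrary invariant $\cQ$ of length $\le n$. The case $c=0$ shows that the invariant elements of $\mathcal V$ are the components of $\int\kappa_0$. These are linearly independent, so they form a copy of $\kk^*$. By (b) with $m=1$,
\[
\sigma_n(\cQ)\in(\kk^*)^{\otimes n}.
\]
Next, an invariant functional of length $\le2$ can be brought to the form (16), by subtracting a quadratic polynomial in $\int\kappa_0$ and using (a). Its symbol therefore annihilates the kernel of $\Lambda^2\kk\to\g$. By (b) with $m=2$, $\sigma_n(\cQ)$ annihilates this kernel in every pair of adjacent slots. In other words, {\it $\sigma_n(\cQ)$ is a linear form on the degree-$n$ part $U_n(\f)$ of the enveloping algebra of $\f$.}

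\head{Step 3: Length three.} This step is needed only for $S^2$ and $S^3$. Let $\cQ$ be invariant on pulses and of length $\le3$, with symbol $\sigma\in U_3(\f)^*$. We show that $\sigma(\Theta(X))=0$ for $X$ in a simple ideal of $\g$.

Set $\psi_\pm=0$, and put $\Lambda_0=(j_0)_{(1)}+(j_1)_{(2)}$ and $\Lambda_1=(j_1)_{(1)}+(j_0)_{(2)}$. The current $j_\mu$ is now flat and conserved. So, up to terms of degree four,
\[
\partial_0\Lambda_0-\partial_1\Lambda_1+2[\Lambda_0,\Lambda_1]=2\Theta(j_0)-2\Theta(j_1).
\]
Let $\cQ'$ be $\frac18\sigma$ applied to the degree-three part of the ordered exponential of $2\int\Lambda_0$. It is reparametrization invariant, it has the same symbol as $\cQ$ on bosonic pulses, and
\[
\partial_0\cQ'=\tfrac12\int\sigma\big(\Theta(j_0)-\Theta(j_1)\big). \tag{18}
\]
By (a), $\cQ'-\cQ$ has length $\le2$. Its time derivative (18) is local, so it drops out of the alternating sum over two pulses. The stretching argument then shows that $\sigma_2(\cQ'-\cQ)$ is invariant in each slot. By (17) with $c=0$, this symbol lies in $\g^*\otimes\g^*$.

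Thus, up to a polynomial in $P^{(0)}$, the difference $\cQ'-\cQ$ has the form (16), and the right-hand sides of (17) and (18) are equal. Their terms quadratic in $j_0$ give
\[
(\nabla_Z\vartheta_0)(Z)=\tfrac12\sigma(\Theta(Z)),\qquad Z\in\m_p .
\]
Along the geodesic $e^{-\tau Z}p$ the velocity is the constant element $Z$ of $\g$. So $\vartheta_0(Z)$ is a linear function of $\tau$ with slope $\frac12\sigma(\Theta(Z))$. It is bounded because $M$ is compact, and hence $\sigma(\Theta(Z))=0$.

For $S^2$ the spaces $\m_p$ cover $\g$, and we are done. For $S^3$ they contain every pair $Z=(X,X')$ with $|X|=|X'|$. The two ideals of $\g$ generate commuting subalgebras of $\f$, so $\Theta(Z)=\Theta(X)+\Theta(X')$. It follows that $\sigma(\Theta(X))$ is constant on the unit sphere of each ideal. The Jacobi identity gives $\sum_a\Theta(t_a)=0$ for an orthonormal basis $t_a$ of $su(2)$, so the constant is zero.

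By (b) with $m=3$ we conclude that, for every target, {\it the symbol $\sigma_n$ of an invariant functional is a linear form on $U_n(\n)$.}

\head{Step 4: Induction.} Put $\mathbf P=\sum_k\lambda^{k+1}P^{(k)}+\lambda(R_+,R_-)$, an element of the completion of $\n$. By the Poincar\'e--Birkhoff--Witt theorem, the map
\[
\pi\longmapsto\pi(e^{2\mathbf P})
\]
is a bijection from $U_n(\n)^*$ onto the formal polynomials of degree exactly $n$ in the components of $\mathbf P$. By (8), $e^{2\mathbf P}$ is the ordered exponential of $2L+2\lambda(r_+,r_-)=2\lambda\kappa_0+O(\lambda^2)$. So $\pi(e^{2\mathbf P})$ has length $\le n$, and its symbol is
\[
(X_1,\dots,X_n)\longmapsto 2^n\,\pi(\lambda X_1\cdots\lambda X_n),\qquad X_i\in\kk . \tag{19}
\]
These products span $U_n(\n)$. Hence (19) vanishes only if $\pi=0$, and every linear form on $U_n(\n)$ arises in this way.

A polynomial of top degree $n$ therefore has a non-zero symbol $\sigma_n$. It can neither vanish on the sector nor have smaller length. This proves the algebraic independence.

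Finally, let $\cQ$ be invariant and of length $\le n$. By Steps 2 and 3, its symbol equals (19) for some $\pi$. By (a), the invariant functional $\cQ-\pi(e^{2\mathbf P})$ has length $\le n-1$. Induction on $n$ completes the proof. \hfill$\square$

\section{Conclusions and final remarks}

The cubic algebra of the supersymmetric $O(N)$ model is the Cayley transform of the Sklyanin bracket (10). That bracket holds at all orders for every compact, simply connected, irreducible symmetric target. Apart from the $R$-charges, the monodromy generates all invariant functionals, and its coefficients satisfy no polynomial relations. Setting $\psi_\pm=0$ and $\nu=0$ in the proofs gives both theorems for the bosonic models, including the principal chiral model.

The results are classical and assume currents of compact support. The bracket of the conserved charges is the one fixed by the cut-off (7), and other prescriptions can differ from it by boundary terms. Completeness refers to finite sums of chains with polynomial densities. Reparametrization invariance cannot be dropped from Theorem 2, since the energy and the supercharges are conserved without it.

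We have not treated Wess--Zumino terms, for which a failure of the Jacobi identity was reported in ref.~[25]. It would also be interesting to know whether Theorem 2 has a quantum counterpart in the models free of anomalies.

\appendix
\section{Examples}

\subsection{Improved charges in the $O(N)$ model}

Expanding (7) as $L=\sum_k\lambda^{k+1}L_k$ gives
\[
\begin{aligned}
L_{2k}&=\rho^{2k}\Big(\tbinom{2k}{k}j_0+4^kb_0\Big),\\
L_{2k+1}&=\tbinom{2k+1}{k}\rho^{2k+2}j_1+(2\rho)^{2k+1}b_1 .
\end{aligned}
\]
Each order is thus cut off by its own power of $\rho$. At $\rho=1$ we have $L_0=J_0$ and $L_1=j_1+2b_1$, and (13) yields
\[
Q^{(2)}=\int\Big(2j_0+4b_0+2J_0\partial^{-1}L_1+2L_1\partial^{-1}J_0+4J_0\partial^{-1}(J_0\partial^{-1}J_0)\Big).
\]
For $b_\mu=0$ this is eq.~(16) of ref.~[14].

\subsection{Number of charges}

By Theorem 2, the number of independent invariant functionals of length $\le n$, modulo shorter ones, is the coefficient of $\lambda^n$ in
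\[
(1-\lambda)^{-\nu}\prod_{k\ge1}(1-\lambda^k)^{-d},\qquad d=\dim G .
\]
For the $O(N)$ model with $N\ge4$ we have $\nu=0$ and $d=N(N-1)/2$. There are then $d$, $\binom{d+1}2+d$ and $\binom{d+2}3+d^2+d$ charges of lengths one, two and three. For $N=3$ the target is Hermitian and $\nu=2$.

\begin{thebibliography}{99}

\bibitem{1} L\"uscher, M., Pohlmeyer, K.: Scattering of massless lumps and non-local charges in the two-dimensional classical non-linear $\sigma$-model. Nucl. Phys. {\bf B137}, 46 (1978).

\bibitem{2} Br\'ezin, E., Itzykson, C., Zinn-Justin, J., Zuber, J.B.: Remarks about the existence of non-local charges in two-dimensional models. Phys. Lett. {\bf 82B}, 442 (1979).

\bibitem{3} Curtright, T.L., Zachos, C.K.: Non-local currents for supersymmetric nonlinear models. Phys. Rev. {\bf D21}, 411 (1980).

\bibitem{4} Abdalla, E., Forger, M.: Integrable non-linear $\sigma$ models with fermions. Commun. Math. Phys. {\bf 104}, 123 (1986).

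\bibitem{5} de Vega, H.J., Eichenherr, H., Maillet, J.M.: Classical and quantum algebras of non-local charges in $\sigma$-models. Commun. Math. Phys. {\bf 92}, 507 (1984).

\bibitem{6} Maillet, J.M.: New integrable canonical structures in two-dimensional models. Nucl. Phys. {\bf B269}, 54 (1986).

\bibitem{7} Drinfel'd, V.G.: Hopf algebras and the quantum Yang-Baxter equation. Sov. Math. Dokl. {\bf 32}, 254 (1985).

\bibitem{8} MacKay, N.J.: On the classical origins of Yangian symmetry in integrable field theory. Phys. Lett. {\bf B281}, 90 (1992); erratum {\bf B308}, 444 (1993).

\bibitem{9} Klose, T., Loebbert, F., M\"unkler, H.: Nonlocal symmetries, spectral parameter and minimal surfaces in AdS/CFT. arXiv:1610.01161.

\bibitem{10} Bielli, D., Ferko, C., Galli, M., Tartaglino-Mazzucchelli, G.: The classical Yangian symmetry of auxiliary field sigma models. arXiv:2605.18213.

\bibitem{11} Evans, J.M., Hassan, M., MacKay, N.J., Mountain, A.J.: Conserved charges and supersymmetry in principal chiral and WZW models. hep-th/0001222.

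\bibitem{12} Haider, B., Hassan, M.: On algebraic structures in supersymmetric principal chiral model. arXiv:0912.1980.

\bibitem{13} Abdalla, E., Abdalla, M.C.B., Brunelli, J.C., Zadra, A.: The algebra of non-local charges in non-linear sigma models. Commun. Math. Phys. {\bf 166}, 379 (1994).

\bibitem{14} Saltini, L.E., Zadra, A.: Algebra of non-local charges in supersymmetric non-linear sigma models. solv-int/9511007.

\bibitem{15} Curtright, T.L., Zachos, C.K.: Supersymmetry and the nonlocal Yangian deformation symmetry. Nucl. Phys. {\bf B402}, 604 (1993).

\bibitem{16} Korotkin, D., Samtleben, H.: Yangian symmetry in integrable quantum gravity. hep-th/9710210.

\bibitem{17} Nicolai, H., Samtleben, H.: Integrability and canonical structure of $d=2$, $N=16$ supergravity. hep-th/9804152.

\bibitem{18} Chen, K.-T.: Iterated path integrals. Bull. Amer. Math. Soc. {\bf 83}, 831 (1977).

\bibitem{19} Garland, H., Lepowsky, J.: Lie algebra homology and the Macdonald-Kac formulas. Invent. Math. {\bf 34}, 37 (1976).

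\bibitem{20} Zusmanovich, P.: Invariants of Lie algebras extended over commutative algebras without unit. arXiv:0901.1395. The quadratic presentation in (A) appears there as Larsson's theorem.

\bibitem{21} Wahlquist, H.D., Estabrook, F.B.: Prolongation structures of nonlinear evolution equations. J. Math. Phys. {\bf 16}, 1 (1975).

\bibitem{22} Helgason, S.: Differential geometry, Lie groups, and symmetric spaces. New York: Academic Press 1978.

\bibitem{23} Forger, M., Laartz, J., Sch\"aper, U.: Current algebra of classical non-linear sigma models. Commun. Math. Phys. {\bf 146}, 397 (1992).

\bibitem{24} Olver, P.J.: Applications of Lie groups to differential equations, 2nd ed. New York: Springer 1993.

\bibitem{25} Saltini, L.E., Zadra, A.: Algebra of non-local charges in the $O(N)$ WZNW model at and beyond criticality. solv-int/9707013.

\end{thebibliography}
\end{document}
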